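\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\II}{\mathrm{II}_{2,26}}

\title[Moduli of Genus One Fibered K3 Surfaces]
{Kodaira Dimension for Moduli of\\ Genus One Fibered K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

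\begin{document}

\begin{abstract}
We prove that the moduli space of $U(n)$-polarized K3 surfaces is uniruled for
$n\le 11$, has positive geometric genus for $n=13$, and is of general type for
$n\ge14$. The universal surface over it is uniruled exactly when $n\le 11$.
We also prove that every moduli space of genus one fibered K3 surfaces of
Picard rank two and multisection index at least $25$ is of general type.
\end{abstract}

\maketitle
\begingroup\small\tableofcontents\endgroup

\part{Moduli spaces, main theorems, and reduction}

\section{Introduction}

\subsection{Background}
Moduli spaces of K3 surfaces tend to be uniruled when the polarization is small
and of general type when it is large. A basic problem is to locate the
transition. For polarized K3 surfaces of genus $g$, the projective models of
Mukai \cite{Muk02} give unirationality in low genus, and
Gritsenko--Hulek--Sankaran \cite{GHS07} proved general type for all $g\ge63$
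and for several smaller values.

The same problem arises for lattice polarizations. Ma \cite{Ma13} showed that
only finitely many modular varieties of stable orthogonal groups in dimension
at least $15$ fail to be of general type; see also \cite{Ma18}. For K3 surfaces
with an elliptic fibration \emph{with a section}, polarized by
$U\oplus\langle-2k\rangle$, Fortuna--Mezzedimi \cite{FM} proved general type
for $k\ge220$, and unirationality is known for many small $k$ \cite{FHM}. In
these works a long range of undecided cases separates the two kinds of
behavior.

This paper treats genus one fibrations \emph{without a section}, for which the
natural parameter is the smallest degree $n$ of a multisection. Moduli spaces
of genus one fibered K3 surfaces, not necessarily projective, have been studied
from the topological side by Farb--Looijenga \cite{FL}. In the projective case,
Ma's theorem gives general type when $n$ is sufficiently large. As far as we
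know, the transition has not been located before.

\subsection{Genus one fibered K3 surfaces}
We work over $\C$. Let $S$ be a projective K3 surface of Picard rank two with a
genus one fibration, and let $F$ be the fiber class. Completing $F$ to a basis
identifies $\operatorname{NS}(S)$ with
\[
 \Lambda_{n,c}=\Z F\oplus\Z G,\qquad F^2=0,\quad F\cdot G=n>0,\quad G^2=2c .
\]
The \emph{multisection index} $n$ and the residue of $c$ modulo $n$ are
invariants of the fibration. For $c=0$ we get the scaled hyperbolic plane
$\Lambda_{n,0}=U(n)$. When $n\ge2$, a surface with this lattice carries two
genus one pencils whose members meet in $n$ points.

\subsection{Moduli spaces}\label{sec:moduli}
We take $E_8$ to be positive definite, with pairing $(\ ,\ )$ and quadratic form
$q(v)=(v,v)/2$. The orthogonal complement of $\Lambda_{n,c}$ in the K3 lattice is
\[
 T=\Lambda_{n,c}(-1)\oplus U\oplus E_8(-1)^{2}.
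\]
It has signature $(2,18)$. Its discriminant group $T^*/T$ has order $n^2$ and is
generated by two elements. Let $\cD$ be one of the two components of
\[
 \{[\omega]\in\PP(T_\C):\ \omega^2=0,\ \omega\cdot\bar\omega>0\},
\]
and let $\Gamma$ be the group of isometries of $T$ which preserve $\cD$ and act
trivially on $T^*/T$. The moduli space of $\Lambda_{n,c}$-polarized K3 surfaces
\cite{Dol} is the irreducible $18$-dimensional variety
\[
 \cM_{n,c}=\Gamma\backslash\cD .
\]
An isometry of $\Lambda_{n,c}$ fixing $F$ is trivial. Hence $\cM_{n,c}$ is
birational to the moduli space of fibered surfaces with invariants $(n,c)$.

Put $\cM_n=\cM_{n,0}$. For $n\ge3$ we have $-1\notin\Gamma$, and there is a
universal surface
\[
 \cS_n\longrightarrow\cM_n^\circ
\]
over a dense open subset $\cM_n^\circ\subset\cM_n$. The Kodaira dimension
$\kappa$ and the geometric genus $p_g$ always refer to smooth projective models.

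\subsection{Main theorems and proof strategy}

\begin{thm}\label{thm:main}
The moduli space $\cM_n$ of $U(n)$-polarized K3 surfaces
\begin{enumerate}[(i)]
\item is uniruled for $n\le11$;
\item has positive geometric genus for $n=13$;
\item is of general type for $n\ge14$.
\end{enumerate}
\end{thm}

For the universal surface the transition is determined exactly.

\begin{thm}\label{thm:universal}
Let $n\ge3$. Then $\cS_n$ is uniruled if and only if $n\le11$. Moreover,
$p_g(\cS_{12})>0$, and $\kappa(\cS_n)=18$ for $n\ge13$.
\end{thm}

For the other lattices we obtain a uniform bound.

\begin{thm}\label{thm:all}
If $n\ge25$, then $\cM_{n,c}$ is of general type for every $c$.
\end{thm}

\paragraph{{\bf Proof strategy.}}
For large index we use quasi-pullbacks of the Borcherds form $\Phi_{12}$,
following \cite{BKPS,Kon,GHS07}. A vector $v\in E_8$ which is primitive modulo
$n$ and satisfies $q(v)\equiv c \pmod n$ gives a modular form on $\cM_{n,c}$.
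Its weight is $12+N(v)$, where $N(v)$ counts the pairs of roots orthogonal to
$v$ modulo $n$. The problem is thereby reduced to finding a point of a finite
quadric which lies on at least one and at most five root hyperplanes
(Proposition~\ref{prop:reduction}). For $n\ge25$ we find one by averaging over
the quadric. This is a version modulo $n$ of the comparison of $E_7$ with $E_6$
and $D_6$ in \cite[\S7]{GHS07}. The smaller values of $n$ are handled by a
table that can be checked by hand.

For small index we fix the union $C$ of two fibers, one from each pencil, and
move the surface in a pencil with base curve $C$. Every surface containing $C$
is again $U(n)$-polarized. Such pencils come from Mukai's models when $n\le9$,
and from the extension theorem of Ciliberto--Dedieu--Sernesi \cite{CDS} when
$n=11$. For $n=10$ we also apply Mukai's birationality theorem in genus eleven
\cite{Muk96} at the reducible curve $C$. The role of $H^1(T_S(-C))$ in such
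questions goes back to Beauville \cite{Bea}, and Barros \cite{Bar} applied
Mukai's theorem to nodal curves in his study of pointed K3 surfaces.

\begin{rmk}
Two values remain undetermined in Theorem~\ref{thm:main}. We do not decide
whether $\cM_{12}$ is uniruled, and for $\cM_{13}$ we prove only $\kappa\ge0$.
We also do not compute $\kappa(\cS_{12})$, and we do not claim that the bound in
Theorem~\ref{thm:all} is optimal.
\end{rmk}

\subsection{Organization of the paper}
Section~\ref{sec:reduction} reduces the statements for large index to a problem
about roots of $E_8$. Part~\ref{part:large} solves that problem.
Part~\ref{part:small} proves uniruledness for small index and completes the
proofs. Appendix~\ref{app:table} lists the vectors used for $12\le n\le24$.

\section{Quasi-pullbacks and reduction}\label{sec:reduction}

Throughout this section $n\ge9$.

\subsection{Modular forms}
Let $\cL$ be the tautological line bundle on $\cD$. A modular form of weight $k$
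and character $\chi$ is a $\Gamma$-invariant holomorphic section of
$\cL^k\otimes\chi$. A \emph{root} of a definite even lattice is a vector of
square $\pm2$. For $r\in T$ with $r^2<0$, we write $\sigma_r$ for the reflection
in $r$ and $r^\perp\subset\cD$ for its mirror.

We record the two known results that we need. Let
$\II=U^2\oplus E_8(-1)^3$, and let $\Phi_{12}$ be the modular form of Borcherds
\cite{Bor} for this lattice.

\begin{thm}[{\cite{BKPS}, \cite[\S8]{GHS13}}]\label{thm:quasi}
Let $T\subset\II$ be a primitive embedding whose orthogonal complement has $2N$
roots. The quasi-pullback of $\Phi_{12}$ is a nonzero modular form for $\Gamma$
of weight $12+N$ and character $\det$. It vanishes on $\delta^\perp\cap\cD$ for
every $(-2)$-vector $\delta\in\II$ not orthogonal to $T$. If $N>0$, it is a cusp
form.
\end{thm}

The ramification divisor of $\cD\to\Gamma\backslash\cD$ is the union of the
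mirrors $r^\perp$ for which $\sigma_r$ or $-\sigma_r$ lies in $\Gamma$
\cite[\S2]{GHS07}. A cusp is \emph{irregular} in the sense of \cite{Ma21} if the
center of the unipotent radical of its stabilizer contains an element
$u\notin\Gamma$ with $-u\in\Gamma$. Every element $u$ of this center is an Eichler
transvection, so $(u-1)^3=0$.

\begin{thm}[{\cite[Theorem 1.1]{GHS07}, \cite{Ma21}}]\label{thm:low}
Suppose that $\Gamma$ has no irregular cusp, and that some nonzero cusp form of
weight less than $18$, with a character of finite order, vanishes on the
ramification divisor. Then $\Gamma\backslash\cD$ is of general type.
\end{thm}

\begin{lem}\label{lem:regular}
The group $\Gamma$ does not contain $-1$ and has no irregular cusp.
\end{lem}

\begin{proof}
Suppose $-u\in\Gamma$ and $(u-1)^3=0$. Then $u$ acts as $-1$ on $T^*/T$, so this
group is killed by $8$. It has two generators, hence $n^2\le64$. This contradicts
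$n\ge9$.
\end{proof}

\subsection{The form attached to a vector of \texorpdfstring{$E_8$}{E8}}
Call $v\in E_8$ \emph{admissible} for $(n,c)$ if $q(v)\equiv c\pmod n$ and
$v\notin pE_8$ for every prime $p\mid n$. Put
\[
 K_v=\{x\in E_8:\ (x,v)\equiv0 \bmod n\},\qquad
 N(v)=\tfrac12\,\#\{\text{roots of }K_v\}.
\]

\begin{lem}\label{lem:embedding}
An admissible vector $v$ determines a primitive embedding $T\subset\II$ with
orthogonal complement $K_v(-1)$.
\end{lem}

\begin{proof}
It suffices to embed $\Lambda_{n,c}(-1)$ in $U\oplus E_8(-1)$. Let $e,f$ be the
standard basis of $U$, put $a=(q(v)-c)/n$, and send
\[
 F\longmapsto-e,\qquad G\longmapsto nf+ae+v .
\]
The images have squares $0$ and $-2c$, and product $-n$. The embedding is
primitive because $nf+v$ is primitive modulo $\Z e$. The orthogonal complement
consists of the vectors $x+be$ with $x\in E_8$ and $(x,v)=nb$. Projection to $x$
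identifies it with $K_v(-1)$.
\end{proof}

Let $\Phi_v$ be the quasi-pullback for this embedding. It has weight $12+N(v)$.
The next lemma adapts an argument from \cite[\S6]{GHS07}.

\begin{lem}\label{lem:ramification}
If $N(v)<56$, then $\Phi_v$ vanishes on the ramification divisor.
\end{lem}

\begin{proof}
Let $r\in T$ be primitive with $r^2<0$. Suppose first that $\sigma_r\in\Gamma$.
Choose $x\in T^*$ with $x\cdot r=1$. Then $x-\sigma_r(x)=2r/r^2$ lies in $T$, so
$r^2=-2$ and Theorem~\ref{thm:quasi} applies.

Suppose now that $-\sigma_r\in\Gamma$. Since it acts trivially on $T^*/T$, it
extends by the identity on $K_v(-1)$ to an involution of $\II$. Let $K'(-1)$ be
the invariant lattice. It is the saturation of $K_v(-1)\oplus\Z r$, so $K'$ is
even and positive definite of rank $9$. As the invariant lattice of an
involution of a unimodular lattice, it has discriminant group $(\Z/2)^a$ for
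some $a$.

The anti-invariant lattice is the complement of $r$ in $T$, and it has the same
discriminant group. It is also the complement of a rank three sublattice of the
K3 lattice. Therefore $a\le3$. The bilinear form on $K'/2K'$ is alternating of
rank $9-a$, so $a\in\{1,3\}$.

The genus of an even $2$-elementary lattice is determined by its signature, the
number $a$, and a parity invariant, which is forced when the rank is odd
\cite[Theorem 3.6.2]{Nik}. Thus $K'$ lies in the genus of $E_8\oplus A_1$ or of
$D_8\oplus A_1$. In the second case it has an even overlattice of index two in
the first genus. The first genus has a single class: gluing any member to $E_7$
gives an even unimodular lattice of rank $16$ containing $E_7$, which must be
$E_8^2$. Hence $K'$ contains a sublattice of index at most two in $E_8$. Such a
sublattice has root system $E_8$, $E_7+A_1$ or $D_8$, and so has at least $112$
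roots.

It follows that some root $\delta$ of $K'(-1)$ does not lie in $K_v(-1)$. Its
projection to $T_\Q$ is a nonzero multiple of $r$. Thus
$\delta^\perp\cap\cD=r^\perp$, and Theorem~\ref{thm:quasi} applies again.
\end{proof}

\subsection{Reduction to a root count}
Parts (ii) and (iii) below follow Freitag's construction of canonical forms, and
its version for universal K3 surfaces in \cite{Ma19}.

\begin{prop}\label{prop:reduction}
Let $n\ge9$ and let $v$ be admissible for $(n,c)$.
\begin{enumerate}[(i)]
\item If $1\le N(v)\le5$, then $\cM_{n,c}$ is of general type.
\item If $N(v)=6$, then $p_g(\cM_{n,c})>0$.
\item If $c=0$ and $N(v)=7$, then $p_g(\cS_n)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case $\Phi_v$ is a nonzero cusp form. In case (i) its weight is at most
$17$, and the claim follows from Theorem~\ref{thm:low} and
Lemmas~\ref{lem:regular} and~\ref{lem:ramification}.

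The tangent bundle of $\cD$ is $\operatorname{Hom}(\cL,\cL^\perp/\cL)$, so its
canonical bundle is $\cL^{18}\otimes\det$. Restrict to a dense open subset on
which $\Gamma$ acts freely. In case (ii), $\Phi_v$ descends to a holomorphic top
form on an open subset of $\cM_{n,c}$. In case (iii), the direct image of the
relative canonical bundle of $\cS_n$ is $\cL$, so $\Phi_v$ defines a holomorphic
top form on an open subset of $\cS_n$.

The invariant metric on $\cL$ is given by
$\omega\cdot\bar\omega=\int_S\omega\wedge\bar\omega$. In both cases, the square of
the $L^2$-norm of the top form is therefore a constant multiple of the Petersson
integral of $\Phi_v$. This integral is finite because $\Phi_v$ is a cusp form. A
square-integrable holomorphic top form on a Zariski open subset of a smooth
projective variety extends to the whole variety. This proves (ii) and (iii).
\end{proof}

\part{Large index: the averaging method}\label{part:large}

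\section{Roots orthogonal to a vector modulo \texorpdfstring{$n$}{n}}

The aim of this section is to produce, for all $n\ge25$ and all $c$, an
admissible vector with $1\le N(v)\le5$ (Proposition~\ref{prop:average}).

\subsection{Local densities}
For $L\in\{E_7,E_6,D_6\}$, let $X(L)$ be the set of $v\in L/nL$ which satisfy
$q(v)\equiv c\pmod n$ and are nonzero modulo every prime dividing $n$. Let $m$ be
the rank of $L$. By the Chinese remainder theorem,
\begin{equation}\label{eq:density}
 |X(L)|=n^{m-1}\prod_{p\mid n}\delta_p(L),
\end{equation}
where, for $p^e\,\|\,n$, the corresponding number of solutions modulo $p^e$ is
$p^{e(m-1)}\delta_p(L)$.

Consider the nonzero classes of $L/pL$ on which $q\equiv c\pmod p$. Let $b$ be
the number of them in the radical of the bilinear form, and let $a$ be the number
of the others.

\begin{lem}\label{lem:hensel}
We have
\[
 a\le p^{m-1}\delta_p(L)\le a+b\,\min(p^{e-1},p^2),
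\]
with equality on the right when $e=1$.
\end{lem}

\begin{proof}
By Hensel's lemma, in a class outside the radical the solutions modulo $p^e$ have
proportion $p^{-(e-1)}$. Such a class contributes $1$ to $p^{m-1}\delta_p(L)$. In a
radical class the proportion is at most $1$, so the contribution is at most
$p^{e-1}$, with equality if $e=1$.

It remains to bound the contribution of a radical class by $p^2$ when $e\ge3$.
Put $L_p=L\otimes\Z_p$. For our three lattices $pL_p^*\subset L_p$. A nonzero radical
class consists of the vectors $p(w+x)$, where $w\in L_p^*\setminus L_p$ is fixed and
$x\in L_p$. We have
\[
 q(p(w+x))=q(pw)+p^2\varphi(x),\qquad \varphi(x)=(w,x)+q(x).
\]
The gradient of $\varphi$ at $x$ is $w+x\in L_p^*$, which does not lie in $pL_p^*$.
By Hensel's lemma, $\varphi$ takes any given value modulo $p^{e-2}$ with proportion
at most $p^{-(e-3)}$. This gives the bound $p^2$.
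\end{proof}

\begin{lem}\label{lem:ratios}
We have $\delta_p(E_7)>0$. The ratios $\rho_p(L)=\delta_p(L)/\delta_p(E_7)$ have the
following upper bounds.
\[
\begin{array}{c|ccccc}
 & p=2,\ e=1 & p=2,\ e=2 & p=2,\ e\ge3 & p=3 & p\ge5\\ \hline
 \rho_p(D_6) & 1 & 68/63 & 76/63 & 14/13 & 1+p^{-2}\\
 \rho_p(E_6) & 9/8 & 8/7 & 8/7 & 15/13 & 1+p^{-2}
\end{array}
\]
\end{lem}

\begin{proof}
\emph{The case $p=2$.}
The radical of $E_7/2E_7$ has one nonzero element, and $q$ is odd on it. The
radical of $D_6/2D_6$ has three nonzero elements, represented by $(2,0,\dots,0)$
and $(\pm1,1,\dots,1)$, with $q=2,3,3$. For both lattices, translation by a radical
element of odd $q$ shows that $q$ takes each parity equally often. The form on
$E_6/2E_6$ is nondegenerate of minus type. The pairs $(a,b)$ are therefore
\[
\begin{array}{c|ccc}
 & E_7 & D_6 & E_6\\ \hline
 c\text{ even} & (63,0) & (30,1) & (27,0)\\
 c\text{ odd} & (63,1) & (30,2) & (36,0).
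\end{array}
\]
Lemma~\ref{lem:hensel} gives the first three columns.

\emph{The case $p\ge5$.}
A nondegenerate quadratic form of rank $7$ over $\mathbb F_p$, with $p$ odd, has
$p^6-1$ nonzero isotropic vectors and takes each nonzero value $p^6\pm p^3$ times.
In rank $6$ and type $\epsilon=\pm1$, the corresponding numbers are
$(p^3-\epsilon)(p^2+\epsilon)$ and $p^5-\epsilon p^2$. For $p\ge5$ all three lattices are
nondegenerate modulo $p$. Thus $\rho_p$ equals $p(p^2+\epsilon)/(p^3+\epsilon)$ if
$p\mid c$, and is at most $(p^3+1)/(p^3-1)$ otherwise. Both are at most $1+p^{-2}$.

\emph{The case $p=3$.}
The lattices $E_7$ and $D_6$ are nondegenerate modulo $3$, and $D_6$ has
$\epsilon=-1$. The preceding counts give $\delta_3(E_7)\ge26/27$ and
$\delta_3(D_6)\le28/27$. The radical of $E_6/3E_6$ is a line on which $q$ vanishes.
The quotient is nondegenerate of rank $5$, so it has $80$ nonzero isotropic
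vectors and takes each nonzero value $81\pm9$ times. Hence $(a,b)$ is $(240,2)$,
$(216,0)$ or $(270,0)$. In all cases $\delta_3(E_6)\le270/243=10/9$.
\end{proof}

\subsection{The average number of roots}

\begin{prop}\label{prop:average}
For every $n\ge25$ and every $c$, there is an admissible vector $v$ with
$1\le N(v)\le5$.
\end{prop}

\begin{proof}
Fix a root $r\in E_8$ and identify its orthogonal complement with $E_7$. The set
$X(E_7)$ is nonempty by Lemma~\ref{lem:ratios}. Each of its elements lifts to an
admissible vector $v$ with $N(v)\ge1$, and $N(v)$ does not depend on the lift.

Of the other $119$ pairs of roots $\pm\alpha$, there are $63$ orthogonal to $r$ and
$56$ not orthogonal to $r$. The lattice $R=\Z r+\Z\alpha$ is $A_1^2$ in the first case
and $A_2$ in the second. It is primitive in $E_8$, with complement $D_6$ or $E_6$
respectively. Since $E_8$ is unimodular, the map $E_8\to\operatorname{Hom}(R,\Z)$ is
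surjective, and its kernel modulo $n$ is $R^\perp/nR^\perp$. The elements of $X(E_7)$
orthogonal to $\alpha$ modulo $n$ therefore form a copy of $X(R^\perp)$. By
\eqref{eq:density}, the mean of $N(v)-1$ over $X(E_7)$ is $B/n$, where
\[
 B=63\prod_{p\mid n}\rho_p(D_6)+56\prod_{p\mid n}\rho_p(E_6).
\]
It suffices to prove $B<5n$.

We have $\prod_{p\ge5}(1+p^{-2})=54/(5\pi^2)<1.1$. Lemma~\ref{lem:ratios} gives
\[
 B<1.1\cdot\frac{68\cdot14+64\cdot15}{13}<162\quad\text{if }8\nmid n,\qquad
 B<1.1\cdot\frac{76\cdot14+64\cdot15}{13}<172\quad\text{if }8\mid n .
\]
This settles all $n\ge33$. For the remaining values, keeping only the primes
dividing $n$ gives
\[
\begin{array}{c|cccccccc}
 n & 25&26&27&28&29&30&31&32\\ \hline
 B\le & 124&127&133&135&120&147&120&132 .
\end{array}
\]
Each entry is less than $5n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Combine Propositions~\ref{prop:average} and~\ref{prop:reduction}(i).
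\end{proof}

\begin{thm}\label{thm:large}
We have $p_g(\cS_{12})>0$ and $p_g(\cM_{13})>0$. The space $\cM_n$ is of general
type for $n\ge14$, and $\kappa(\cS_n)=18$ for $n\ge13$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:table} provides admissible vectors for $(n,0)$ with $N(v)=7$ for
$n=12$, with $N(v)=6$ for $n=13$, and with $N(v)\in\{4,5\}$ for $14\le n\le24$.
Proposition~\ref{prop:reduction} and Theorem~\ref{thm:all} then give all the
claims except the last.

For the last claim we use Kawamata's theorem \cite{Kaw}. If $X\to Y$ is an
algebraic fiber space whose general fiber $S$ has a good minimal model, and if
$\kappa(Y)\ge0$, then $\kappa(X)\ge\kappa(S)+\operatorname{Var}(X/Y)$. In our case
$\kappa(S)=0$ and the variation is $18$. The opposite inequality is the easy
addition formula $\kappa(X)\le\kappa(S)+\dim Y$.
\end{proof}

\part{Small index: pencils through two fibers}\label{part:small}

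\section{A criterion for uniruledness}\label{sec:criterion}

In this part $n\ge3$, and $S$ is a very general $U(n)$-polarized K3 surface.

\subsection{The two pencils}
We have $\operatorname{NS}(S)=\Z F_1\oplus\Z F_2$ with $F_i^2=0$ and $F_1\cdot F_2=n$.
There are no $(-2)$-classes. Hence the effective classes are the nonnegative
combinations of $F_1$ and $F_2$, and each $|F_i|$ is a genus one pencil with
irreducible fibers.

By \cite{SD}, the primitive class $H=F_1+F_2$ is very ample. It embeds $S$ in
$\PP^g$, where
\[
 g=n+1 .
\]
The only way to write $H$ as a sum of two nonzero effective classes is
$H=F_1+F_2$. The only Hodge isometries of the transcendental lattice are $\pm1$.
Comparing actions on the discriminant group shows that $(S,H)$ has no nontrivial
automorphism.

Neither pencil is isotrivial. Otherwise all its singular fibers would be
cuspidal, and its Jacobian would have an equation $y^2=x^3+b(t)$ with $b$ a binary
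form of degree $12$. These Jacobians depend on nine moduli, and each has only
countably many algebraic torsors, whereas $\dim\cM_n=18$.

Let $x\in S$ be a general point and let $C_i\in|F_i|$ be the fibers through $x$. The
map $S\to\PP^1\times\PP^1$ given by the two pencils is generically finite. Thus
$C_1$ and $C_2$ are general fibers, and they meet transversally in $n$ points. Put
$C=C_1\cup C_2$, and let $\ell\in H^0(S,H)$ be its equation.

\begin{lem}\label{lem:injective}
Multiplication by $\ell$ is an injection $H^1(T_S(-H))\to H^1(T_S)$.
\end{lem}

\begin{proof}
It is enough to show that $H^0(T_S|_C)=0$. The connecting map of
\[
 0\to T_{C_i}\to T_S|_{C_i}\to\cO_{C_i}\to0
\]
is the Kodaira--Spencer map of the pencil $|F_i|$, which is nonzero at a general
fiber. So every section of $T_S|_{C_i}$ is tangent to $C_i$. A section of $T_S|_C$ must
then vanish at the nodes of $C$. A vector field with a zero on a genus one curve
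vanishes identically.
\end{proof}

\subsection{Moving the surface}
Let $Y\subset\PP^m$ be a projective variety containing $S$ and smooth along it, with
$\cO(1)|_S=H$. Suppose that $S$ is the zero scheme of a section $\sigma$ of
\[
 \cN=\bigoplus_{i=1}^{\dim Y-2}\cO_Y(d_i),\qquad d_i\ge1,
\]
and that $S$ spans a $\PP^g$. We then say that $S$ is a \emph{complete intersection}
in $Y$. The twisted normal sequence
\begin{equation}\label{eq:normal}
 0\to T_S(-1)\to T_Y(-1)|_S\to\cN(-1)|_S\to0
\end{equation}
gives a map $\partial\colon H^0(Y,\cN(-1))\to H^1(T_S(-H))$.

\begin{prop}\label{prop:pencil}
Suppose that the very general $S$ is a complete intersection in some $Y$ with
$\partial\ne0$. Then $\cM_n$ and $\cS_n$ are uniruled.
\end{prop}

\begin{proof}
Choose $\tau$ with $\partial\tau\neq0$, and extend $\ell$ to a linear form on $\PP^m$.
For $\lambda$ in a Zariski neighborhood $B$ of $0\in\mathbb A^1$, the zero schemes
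\[
 S_\lambda=\{\sigma+\lambda\,\ell\,\tau=0\}\subset Y
\]
form a smooth family of K3 surfaces with $S_0=S$. Each of them contains $C$. The
classes of $C_1$ and $C_2$ are locally constant in the family, so they span a
primitive copy of $U(n)$, and their sum is the hyperplane class. We obtain a
morphism $B\to\cM_n$.

The Kodaira--Spencer class at $\lambda=0$ is $\pm\ell\cdot\partial\tau$, which is nonzero
by Lemma~\ref{lem:injective}. Thus there is a rational curve through the very
general point $[S]\in\cM_n$. Since $x\in C$, the section $\lambda\mapsto(S_\lambda,x)$
gives a rational curve through the very general point $(S,x)\in\cS_n$.
\end{proof}

We will use the following description of sections. The Euler sequence and the
vanishing of $H^0(\cO_S(-1))$ and $H^1(\cO_S(-1))$ give
$H^0(T_{\PP^m}(-1)|_S)=\C^{m+1}$. Consequently,
\begin{equation}\label{eq:sections}
 H^0(T_Y(-1)|_S)=\bigcap_{y\in S}\widehat T_yY\subset\C^{m+1},
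\end{equation}
where $\widehat T_yY$ is the affine cone over the embedded tangent space.

\section{Uniruledness for \texorpdfstring{$n\le11$}{n at most 11}}

\subsection{The range \texorpdfstring{$3\le n\le9$}{from 3 to 9}}
A polarized K3 surface $(S,H)$ is \emph{Brill--Noether general} if
$h^0(A)\,h^0(H-A)<h^0(H)$ for all classes $A\ne0,H$. Our surface satisfies this
condition, because $h^0(F_1)\,h^0(F_2)=4<n+2$.

By \cite{SD} for $g=4,5$, and by Mukai \cite[\S3]{Muk02} for $6\le g\le10$, a
Brill--Noether general K3 surface is a complete intersection of the following
type.
\begin{itemize}
\item For $g=4$ and $g=5$, it has degrees $(2,3)$ in $\PP^4$ and $(2,2,2)$ in $\PP^5$.
\item For $g=6$, it has degrees $(1,1,1,1,2)$ in the cone over
$\operatorname{Gr}(2,5)$. Being smooth, it avoids the vertex.
\item For $g=7,8,9,10$, it is a linear section of the homogeneous variety
$\operatorname{OG}(5,10)$, $\operatorname{Gr}(2,6)$, $\operatorname{LG}(3,6)$, or the
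adjoint variety of $G_2$, respectively.
\end{itemize}

\begin{prop}\label{prop:nine}
For $3\le n\le9$, the spaces $\cM_n$ and $\cS_n$ are uniruled.
\end{prop}

\begin{proof}
Let $Y$ be the ambient variety in the list. By Proposition~\ref{prop:pencil}, it
suffices to exclude $\partial=0$.

Suppose $g\le6$. Then one of the $d_i$ equals $2$, so the image of $H^0(Y,\cN(-1))$
in $H^0(\cN(-1)|_S)$ has dimension at least $(\dim Y-3)+(g+1)$. If $\partial=0$, this
image lifts to the space \eqref{eq:sections}, whose dimension is at most
$\dim Y+1$. This is impossible for $g\ge4$.

Suppose $g\ge7$. Then $\cN(-1)$ is trivial, so $\partial=0$ would split
\eqref{eq:normal}. Since $Y$ is homogeneous, $T_S$ would be a quotient of the
globally generated bundle $T_Y|_S$. This contradicts $H^0(T_S)=0$.
\end{proof}

\subsection{Extensions and the case \texorpdfstring{$n=11$}{n=11}}

\begin{thm}[{Ciliberto--Dedieu--Sernesi \cite{CDS}}]\label{thm:CDS}
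Let $(S,H)$ be a polarized K3 surface of genus $g\ge11$ whose smooth hyperplane
sections have Clifford index at least $3$. If $H^1(T_S(-H))\ne0$, then $S$ is a
hyperplane section of an arithmetically Gorenstein normal threefold
$Y\subset\PP^{g+1}$ which is not a cone.
\end{thm}

\begin{lem}\label{lem:extension}
Let $n\in\{10,11\}$. If $H^1(T_S(-H))\ne0$, then $\cM_n$ and $\cS_n$ are uniruled.
\end{lem}

\begin{proof}
By \cite{GL} and \cite[Lemma 8.3]{Knu}, the Clifford index of a smooth hyperplane
section is either $\lfloor(g-1)/2\rfloor=5$, or a smaller number of the form
$A\cdot(H-A)-2$ with $h^0(A),h^0(H-A)\ge2$. The second case would force $A=F_i$ and
give $n-2>5$. Thus the Clifford index is $5$, and Theorem~\ref{thm:CDS} applies.

Write $S=Y\cap\{t=0\}$. The threefold $Y$ is smooth along the smooth Cartier divisor
$S$. By Proposition~\ref{prop:pencil}, it suffices to prove $\partial(1)\neq0$.

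A canonical curve of Clifford index at least $3$ is cut out by quadrics whose
syzygies are generated by linear ones \cite{Voi,Sch}. The same holds for $S$ and
$Y$, since they are arithmetically Cohen--Macaulay. Moreover, a basis $Q_i$ of the
quadrics through $S$ lifts to $Y$, together with its syzygies.

Assume $\partial(1)=0$. By \eqref{eq:sections}, some point outside $\{t=0\}$ lies in
the embedded tangent space of $Y$ at every point of $S$. Choose coordinates in which
this point is $(0:\dots:0:1)$, with $t$ as last coordinate. Write the lifted quadrics
as $Q_i+tL_i+c_it^2$. The tangency condition says that $L_i$ vanishes on $S$, so
$L_i=0$.

A linear syzygy $\sum l_iQ_i=0$ lifts to an identity
\[
 \sum_i(l_i+a_it)(Q_i+c_it^2)=0 .
\]
The coefficient of $t^2$ gives $\sum c_il_i=0$. The Koszul syzygies are generated by
the linear ones, and so $c_iQ_j=c_jQ_i$ for all $i,j$. Hence every $c_i$ is zero and
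$Y$ is a cone. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:eleven}
The spaces $\cM_{11}$ and $\cS_{11}$ are uniruled.
\end{prop}

\begin{proof}
Here $g=12$. A general primitively polarized K3 surface $(S',H')$ of genus $12$ is a
hyperplane section of a smooth Fano threefold, and $H^1(T_{S'}(-H'))\neq0$
\cite[\S5]{Bea}. The moduli space of such surfaces is irreducible. By upper
semicontinuity $H^1(T_S(-H))\ne0$, and Lemma~\ref{lem:extension} applies.
\end{proof}

\subsection{The case \texorpdfstring{$n=10$}{n=10}}
Let $\cP$ be the stack of pairs $(S',C')$, where $S'$ is a smooth K3 surface and
$C'\subset S'$ is a stable curve of genus $11$ whose class is primitive and ample. It is
smooth, separated and irreducible of dimension $30$. Mukai \cite{Muk96} proved that
the forgetful map
\[
 \mu\colon\cP\longrightarrow\overline M_{11}
\]
to the moduli stack of stable curves is birational.

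\begin{prop}\label{prop:ten}
The spaces $\cM_{10}$ and $\cS_{10}$ are uniruled.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:extension}, we may assume $H^1(T_S(-H))=0$. We show that both
spaces are then unirational.

A vector in the kernel of $d\mu$ at $(S,C)$ is a first-order deformation of $S$
containing the trivial deformation of $C$. Since $S$ is smooth, it can be trivialized
on affine open sets compatibly with the trivialization of $C$. It is therefore given
by a cocycle with values in $T_S(-C)$, and so it is trivial. Thus $\mu$ is \'etale at
$(S,C)$.

Let $\cQ$ be the variety of triples $(S,C_1,C_2)$, where $[S]\in\cM_{10}^\circ$ and the
$C_i\in|F_i|$ are smooth and transverse. It is irreducible of dimension $20$. Recording
the two curves and their ten common points gives a map
\[
 \nu\colon\cQ\longrightarrow(M_{1,10}\times M_{1,10})/\mathfrak S_{10}.
\]
The map $\cQ\to\cP$ is generically finite onto its image, and $\mu$ is \'etale at the
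general point of that image. Hence $\nu$ is generically finite. Its target has dimension
$20$, so $\nu$ is dominant. In particular, the general curve $C=C_1\cup C_2$ has no
nontrivial automorphism.

Let $\cP^\circ\subset\cP$ be the open subset where $\mu$ is \'etale and neither the pair nor
the curve has a nontrivial automorphism. It contains the image of the general point of
$\cQ$. The restriction of $\mu$ to $\cP^\circ$ is \'etale, separated and birational, so it is
an open immersion. Thus a general curve $C$ determines the pair $(S,C)$ within
$\cP^\circ$, and the order of the components of $C$ determines the lattice polarization.
It follows that $\nu$ is birational.

A general point $(S,x)\in\cS_{10}$ is the same as a general triple in $\cQ$ together with
one of the ten nodes of $C$. Hence $\cS_{10}$ is birational to
$(M_{1,10}\times M_{1,10})/\mathfrak S_9$. The space $M_{1,10}$ is rational \cite{Bel}. So
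$\cS_{10}$ is unirational, and so is $\cM_{10}$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:universal}]
For $3\le n\le11$, both $\cM_n$ and $\cS_n$ are uniruled by
Propositions~\ref{prop:nine}, \ref{prop:eleven} and~\ref{prop:ten}.

The lattice $U(4)$ embeds with finite index in $U(2)$ and in $U$. An isometry acting
trivially on the discriminant group of a lattice preserves each integral overlattice
and acts trivially on its discriminant group. Hence $\cM_4$ dominates $\cM_2$ and
$\cM_1$ by finite maps, and these two spaces are uniruled as well.

All the statements for $n\ge12$ follow from Theorem~\ref{thm:large}, since a variety of
nonnegative Kodaira dimension is not uniruled.
\end{proof}

\appendix

\section{Admissible vectors for \texorpdfstring{$12\le n\le24$}{n from 12 to 24}}
\label{app:table}

We use the standard model of $E_8$ in $\mathbb R^8$, with simple roots
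\[
 \alpha_i=e_{8-i}-e_{7-i}\ \ (1\le i\le6),\qquad
 \alpha_7=\tfrac12(e_1+e_8-e_2-\dots-e_7),\qquad \alpha_8=e_1+e_2 .
\]
The Dynkin diagram is the chain $1,2,\dots,7$, with the node $8$ attached to the node
$5$. The highest root is $\theta=e_7+e_8$, and it is orthogonal to every simple root except
$\alpha_1$. For a vector $v$ put $s_i=(v,\alpha_i)$ and $h=(v,\theta)$.

\begin{lem}\label{lem:table}
Each vector $v$ in the following table is admissible for $(n,0)$, and $K_v$ has the
indicated root system.
\end{lem}

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clccclc}
\toprule
$n$ & $v$ & $q(v)$ & $s_1\cdots s_8$ & $h$ & roots of $K_v$ & $N(v)$\\
\midrule
$12$ & $(0,1,1,1,2,2,2,9)$ & $48$ & $00100101$ & $11$ & $2A_2+A_1$ & $7$\\
$13$ & $\frac12(1,1,1,3,3,3,5,19)$ & $52$ & $10010011$ & $12$ & $2A_2$ & $6$\\
$14$ & $(0,0,1,1,2,2,3,11)$ & $70$ & $10101010$ & $14$ & $5A_1$ & $5$\\
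$15$ & $\frac12(-1,1,1,3,3,5,5,23)$ & $75$ & $01010110$ & $14$ & $A_2+2A_1$ & $5$\\
$16,\,20$ & $(0,0,1,1,1,2,3,12)$ & $80$ & $11001020$ & $15$ & $A_2+2A_1$ & $5$\\
$17$ & $(0,0,1,1,2,2,4,12)$ & $85$ & $20101010$ & $16$ & $4A_1$ & $4$\\
$18,\,24$ & $(0,0,1,1,1,2,4,11)$ & $72$ & $21001010$ & $15$ & $A_2+2A_1$ & $5$\\
$19$ & $\frac12(1,1,3,3,3,5,5,23)$ & $76$ & $01001011$ & $14$ & $A_2+2A_1$ & $5$\\
$21$ & $(0,0,1,1,2,3,3,12)$ & $84$ & $01101010$ & $15$ & $4A_1$ & $4$\\
$22$ & $(0,0,1,1,1,2,5,12)$ & $88$ & $31001010$ & $17$ & $A_2+2A_1$ & $5$\\
$23$ & $\frac12(1,1,1,3,5,5,7,25)$ & $92$ & $10110011$ & $16$ & $A_2+A_1$ & $4$\\
\bottomrule
\end{tabular}
\end{center}

\begin{proof}
In every row the $s_i$ are integers and one of them equals $1$. So $v$ is a primitive
vector of $E_8$. Since $n$ divides $q(v)$, it is admissible.

All $s_i$ are nonnegative, so $0\le(v,\alpha)\le h$ for every positive root $\alpha$. For
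$n\neq14$ we have $h<n$. The roots of $K_v$ are then the roots orthogonal to $v$, and these
form the root system of the subdiagram $\{i:s_i=0\}$.

For $n=14$ we have $h=n$. If $\alpha\ne\theta$ is a positive root, then
$\theta-\alpha_1-\alpha$ is a nonnegative combination of simple roots, and so
$(v,\alpha)\le h-s_1=13$. Hence the only further roots of $K_v$ are $\pm\theta$. They add one
copy of $A_1$ to the subdiagram $4A_1$.
\end{proof}

\end{document}
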